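\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\eps{\varepsilon}
\def\inv{^{-1}}
\def\1{\mathbf 1}
\def\supp{\operatorname{supp}}
\def\hgt{\operatorname{ht}}
\def\Lip{\operatorname{Lip}}
\def\SO{\operatorname{SO}}
\def\SL{\operatorname{SL}}
\def\bms{m^{\operatorname{BMS}}}
\def\tbms{\tilde m^{\operatorname{BMS}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Discrepancy of orbits]{The exact discrepancy of orbits of geometrically finite groups acting on null vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
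We give a rate of equidistribution for every non-discrete orbit of a geometrically finite subgroup of $\SO(n,1)$ in the light cone, with no Diophantine condition. For a class of H\"older test functions, our upper and lower bounds agree up to a constant factor, for every starting point and at every large time. As a consequence, the Diophantine condition of Tamam and Warren is necessary and sufficient for a power saving. The results hold on the space of horospheres for all non-elementary geometrically finite groups in every rank one Lie group, and on the quotient by a horospherical subgroup for the Zariski dense ones in $\SO(n,1)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An orbit of a discrete linear group need not be discrete, and one may then ask how its points spread out as the group is exhausted by norm balls. This paper determines how fast they do so for geometrically finite groups acting on null vectors.

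For lattices in $\SL_2(\R)$ acting on the plane, the limiting distribution was found by Ledrappier \cite{Led} and, for $\SL_2(\Z)$, by Nogueira \cite{Nog}. Error terms were given by Maucourant and Weiss \cite{MW}, and by Pollicott \cite{Pol} for cocompact lattices in $\SL_2(\mathbb C)$. Lattices in more general groups are treated by Gorodnik and Weiss \cite{GW} and by Gorodnik and Nevo \cite{GN}.

In infinite covolume, Maucourant and Schapira \cite{MS} showed that the oscillation of the Patterson--Sullivan (PS) measure prevents a limiting distribution from existing. Tamam and Warren \cite{TW} built this oscillation into the main term. For Zariski dense geometrically finite subgroups of $\SO(n,1)^\circ$ they proved an asymptotic formula, with a power saving \cite[Theorem 1.9]{TW} under two hypotheses. The first, their property A, serves only to ensure exponential mixing of the frame flow, and the work of Li, Pan and Sarkar \cite{LPS} has made it unnecessary. The second is a Diophantine condition on the starting point. To our knowledge, the combination of \cite{TW} and \cite{LPS} is the best result available. We remove the Diophantine condition and find the exact order of the error.

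We begin with null vectors. Let $G=\SO(n,1)^\circ$ preserve the form
\[
\langle v,w\rangle=vQw^T=v_1w_{n+1}+v_{n+1}w_1-v_2w_2-\dots-v_nw_n,
\]
and let $V=\mathbf e_{n+1}G$ be the positive light cone, whose rays are the points of $\partial\HH^n$. Let $\Gamma\subset G$ be non-elementary and geometrically finite, with limit set $\Lambda$. Choose a $\Gamma$-invariant set $\mathcal W\subset V$ consisting of one vector on each parabolic ray. Fix any norm on matrices, and put
\[
\Gamma_T=\{\gamma\in\Gamma:\|\gamma\|\le T\},\qquad v\star v'=\sqrt{\tfrac12\|Qv^Tv'\|}.
\]
Write $\mu_v(r)$ for the PS measure of the Euclidean ball of radius $r$ in the horosphere of $v$. This function and the measure $\bar\nu$ on $V$ are defined in \S\ref{sec:appl}.

\begin{proposition}\label{prop:null}
There is $\kappa=\kappa(\Gamma)>0$ with the following property. Let $0<\theta<\kappa$, and let $\Omega\subset V$ be a compact set whose interior has positive $\bar\nu$-measure. For all large $T$ and all $v\in\Omega$ whose ray lies in $\Lambda$,
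\begin{multline*}
\sup_\varphi\frac1{\mu_v(\sqrt T)}\bigg|\sum_{\gamma\in\Gamma_T}\varphi(v\gamma)-\int_V\mu_v\Big(\frac{\sqrt T}{v\star v'}\Big)\varphi(v')\,d\bar\nu(v')\bigg|\\
\asymp\ T^{-\theta/2}+\sup_{w\in\mathcal W}\big(\|w\|_2+T\langle v,w\rangle\big)^{-\theta}.
\end{multline*}
The first supremum is over all $\varphi$ supported in $\Omega$ such that $\varphi$ and its radial derivative have $C^\theta$ norm at most $1$. The second is $0$ if $\mathcal W=\emptyset$. The implied constants do not depend on $v$ or $T$.
\end{proposition}

As usual, $a\ll b$ stands for $a\le cb$ with a constant $c>0$, and $a\asymp b$ for $a\ll b\ll a$.

We deduce Proposition \ref{prop:null} from a more general statement. From now on $G\subset\SL_N(\R)$ is any connected simple Lie group of real rank one, $\|\cdot\|$ is a norm on $N\times N$ matrices, and $\Gamma\subset G$ is non-elementary and geometrically finite, with critical exponent $\delta$. Let $G=UAK$ be an Iwasawa decomposition, where $A=\{a_s\}$ expands $U$, and let $M$ be the centralizer of $A$ in $K$. Put
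\[
X=G/\Gamma,\qquad Y=U\backslash G,\qquad \Psi:Y\to G,\quad\Psi(Uak)=ak.
\]
The group $MA$ acts on $Y$ from the left, and each $x\in Y$ determines a boundary point $x^-$ of the symmetric space.

For $s>0$, let $e^{\lambda s}$ be the largest eigenvalue of $a_s$, and let $\Pi_\pm=\lim_{s\to\infty}e^{-\lambda s}a_{\pm s}$. Throughout, $R$ and $T$ are related by
\[
R=T^{1/(2\lambda)}.
\]
For $x,y\in Y$ and $u\in U$, define
\begin{equation}\label{eq:q}
q_{x,y}(u)=\big\|\Psi(x)\inv\,\Pi_+u\inv\Pi_-\,\Psi(y)\big\|^{1/(2\lambda)}.
\end{equation}
The main term and the normalized error are
\begin{align*}
I(\varphi,T,x)&=\int_Y\mu_{\Psi(x)\Gamma}\big(\{u:q_{x,y}(u)\le R\}\big)\,\varphi(y)\,d\nu(y),\\
E(\varphi,T,x)&=\frac1{\mu_{\Psi(x)\Gamma}(B_U(R))}\Big(\sum_{\gamma\in\Gamma_T}\varphi(x\gamma)-I(\varphi,T,x)\Big).
\end{align*}
The balls $B_U(R)$, the PS measures $\mu_z$ on $U$ and the measure $\nu$ on $Y$ are defined in \S\ref{sec:not}. In the setting of \cite{TW}, $I$ is the main term of that paper; see \S\ref{sec:appl}.

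We assume throughout that one of the following holds, and define a group $L$ accordingly.
\begin{itemize}
\item[(I)] $G\cong\SO(n,1)^\circ$ and $\Gamma$ is Zariski dense. The representation and the norm are arbitrary, and $L=\{e\}$.
\item[(II)] $G$ and $\Gamma$ are arbitrary, $q_{x,my}=q_{x,y}$ for all $m\in M$, and $L=M$.
\end{itemize}
The condition in (II) holds for every right $K$-invariant norm, and for every norm in the standard representation of $\SO(n,1)^\circ$. A \emph{test function} is a real, continuous, compactly supported, $L$-invariant function on $Y$. In case (II) it is thus a function on the space of horospheres.

The error is governed by a single quantity. Let $o$ be the base point of $K\backslash G$, and set
\[
\hgt(g\Gamma)=d(og,o\Gamma),\qquad \rho(z,R)=R\,e^{-\hgt(a_{-\log R}z)},\qquad \rho_x(T)=\rho(\Psi(x)\Gamma,R).
\]
The function $\rho_x$ is non-decreasing. It tends to infinity if $x^-$ is a radial limit point, and it is bounded if $x^-$ is parabolic. When $x^-$ is not radial, the orbit of $x$ is discrete in $M\backslash Y$.

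\begin{theorem}\label{thm:rate}
There is $\kappa=\kappa(G,\Gamma)\in(0,\frac12]$ with the following property. Let $\Omega\subset Y$ be compact. For all $T\ge T_0(\Omega)$, all $x\in\Omega$ with $x^-\in\Lambda$, and all Lipschitz test functions $\varphi$ supported in $\Omega$,
\[
|E(\varphi,T,x)|\ll_\Omega\|\varphi\|_{\Lip}\,\rho_x(T)^{-\kappa}.
\]
If moreover $\varphi\ge0$ and $\nu(\varphi)>0$, then
\[
\bigg|\frac{\sum_{\gamma\in\Gamma_T}\varphi(x\gamma)}{I(\varphi,T,x)}-1\bigg|\ll_\Omega\frac{\|\varphi\|_{\Lip}}{\nu(\varphi)}\,\rho_x(T)^{-\kappa}.
\]
\end{theorem}

To state the exact order we need a H\"older norm. Let $d_o$ be the visual metric on the boundary. For $\tau\ge0$, define a metric on $Y$ by
\begin{equation}\label{eq:dtau}
d_\tau(y,y')=d(\Psi(y),\Psi(y'))+e^\tau d_o(y^-,y'^-).
\end{equation}
For $0<\theta\le1$, let $\|\varphi\|_\theta$ be the sum of the $\theta$-H\"older norms, for the metric \eqref{eq:dtau} with $\tau=0$, of $\varphi$ and of its derivatives along a fixed basis of $\operatorname{Lie}(MA)$. For $\SO(n,1)^\circ$ this metric is comparable to the Riemannian one.

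\begin{theorem}\label{thm:exact}
Let $0<\theta<\kappa$, and let $\Omega\subset Y$ be a compact $M$-invariant set whose interior has positive $\nu$-measure. For all $T\ge T_0(\Omega)$ and all $x\in\Omega$ with $x^-\in\Lambda$,
\[
\sup_{\|\varphi\|_\theta\le1}|E(\varphi,T,x)|\ \asymp_{\Omega,\theta}\ \rho_x(T)^{-\theta},
\]
where $\varphi$ runs over test functions supported in $\Omega$. The lower bound holds for all $0<\theta\le1$.
\end{theorem}

\begin{definition}
A point $x\in Y$ with $x^-\in\Lambda$ is \textbf{Diophantine} if $\rho_x(T)\gg T^\eps$ for some $\eps>0$ and all $T\ge1$.
\end{definition}

This holds exactly when $\Psi(x)\Gamma$ is $\eps$-Diophantine in the sense of \cite{TW} for some $\eps$. For an $\eps$-Diophantine point in their setting, Theorem \ref{thm:rate} saves $T^{-\kappa\eps/2}$.

\begin{corollary}\label{cor:dioph}
Let $x^-\in\Lambda$. Then $x$ is Diophantine if and only if, for every smooth test function $\varphi\ge0$ with $\nu(\varphi)>0$, there is $\eta>0$ such that
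\[
\sum_{\gamma\in\Gamma_T}\varphi(x\gamma)=I(\varphi,T,x)\big(1+O(T^{-\eta})\big).
\]
If $\Gamma$ has a cusp, the points that are radial but not Diophantine are residual in $\{x\in Y:x^-\in\Lambda\}$.
\end{corollary}

In particular, contrary to \cite[Remark 1.6]{TW}, radial points need not be Diophantine.

\begin{remark}
We do not determine the best $\kappa$, nor the exact rate for smooth functions. Some restriction on $\theta$ is needed. Indeed, if $\Gamma$ is convex cocompact, then $\rho_x(T)\asymp R$ and the denominator of $E$ has order $R^\delta$. The sum has jumps of order $1$ while $I$ is continuous in $T$, so the upper bound fails for $\theta>\delta$.
\end{remark}

\begin{remark}
The hypotheses in (I) are used only through the mixing statement, Theorem \ref{thm:mix}. One may therefore take $L=\{e\}$ and any norm whenever the frame flow mixes exponentially, for example for the convex cocompact groups of Chow and Sarkar \cite{CS}.
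\end{remark}

Our proof starts from Ledrappier's duality, as developed in \cite{GW,MS,TW}, and from Margulis' thickening argument, as used in \cite{Rob,MO,TW2}. The quantity $\rho$ comes from the upper bounds for horocycle averages on surfaces due to Str\"ombergsson \cite{Str} and Edwards \cite{Edw}, whose spectral methods give explicit exponents. Our non-divergence estimate is a quantitative form of that of Schapira \cite{Sch}; a version for Diophantine points is in \cite{TW2}.

Three further steps give the results above. We cut horospheres at stopping times, so that mixing is applied only on a fixed compact set. We cut the target in the same way, which gives equidistribution down to angular scale $1/\rho$; this is what makes the two bounds match. Finally, we control the boundaries of balls by integrating over $A$, so friendliness of the PS measure is not needed.

In \S\ref{sec:not} we fix notation and state the results we quote. In \S\ref{sec:equi} we prove effective equidistribution of horospheres, and in \S\ref{sec:dual} we transfer it to $U\backslash G$. Theorem \ref{thm:rate} is proved in \S\ref{sec:rate}, and Theorem \ref{thm:exact} and Corollary \ref{cor:dioph} in \S\ref{sec:exact}. We return to null vectors in \S\ref{sec:appl}.

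\section{Notation and preliminary results in $G/\Gamma$}\label{sec:not}

Implied constants may depend on $G$, $\Gamma$, the norm, and the compact sets named in a statement. The exponents $\alpha,\kappa,\kappa_0,\kappa_1,\dots$ depend only on $G$ and $\Gamma$. Lipschitz and H\"older norms include the supremum norm.

Normalize $\HH=K\backslash G$ to have maximal curvature $-1$, and let $s\mapsto oa_s$ have unit speed. Put $g^\pm=\lim_{s\to\pm\infty}oa_sg$, and $x^-=\Psi(x)^-$ for $x\in Y$. Let $\tilde U$ be the contracting horospherical subgroup. Thus $(ug)^-=g^-$ for $u\in U$, and $(\tilde ug)^+=g^+$ for $\tilde u\in\tilde U$. We write $d$ for a right $G$-invariant, left $K$-invariant Riemannian metric on $G$ inducing the metric of $\HH$, and for the induced metric on $X$. We regard $Y$ as a subset of $G$ through $\Psi$. Note that $\Psi(by)=b\Psi(y)$ for $b\in MA$.

The height is a proper function on $X$, and
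\begin{equation}\label{eq:htlip}
|\hgt(gz)-\hgt(z)|\le d(og,o).
\end{equation}
Hence $\rho(z,R)$ is non-decreasing in $R$, and $e^{-\hgt(z)}\le\rho(z,R)\le R$ for $R\ge1$.

Let $D_r(u)=a_{\log r}ua_{-\log r}$, and let $|\cdot|$ be the Cygan gauge on $U$. It is symmetric and subadditive, it satisfies $|D_ru|=r|u|$, and for $\SO(n,1)^\circ$ it is the Euclidean norm. Put $B_U(r)=\{u:|u|\le r\}$. The corresponding gauge on $\tilde U$ satisfies $|a_s\tilde ua_{-s}|=e^{-s}|\tilde u|$, and $|\tilde u|\ll d(\tilde u,e)^{1/2}$ near $e$.

Lipschitz norms on $U$ refer to a right-invariant Riemannian metric for which the root spaces are orthogonal. Then $D_r$ is $r$-Lipschitz for $r\le1$. For a function $f$ on $U$, write $f_R=f\circ D_{1/R}$.

\subsection{Patterson--Sullivan and Bowen--Margulis--Sullivan Measures}

See \cite{CI,Rob,TW2} for this material. Let $\beta_\xi(p,p')=\lim_{p''\to\xi}(d(p,p'')-d(p',p''))$ be the Busemann function. Let $\{\nu_p\}$ be the PS density, so that $d\nu_p/d\nu_o(\xi)=e^{\delta\beta_\xi(o,p)}$. Define measures on $U$ and $\tilde U$ by
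\begin{align*}
d\mu_g(u)&=e^{\delta\beta_{(ug)^+}(o,oug)}\,d\nu_o((ug)^+),\\
d\tilde\mu_g(\tilde u)&=e^{\delta\beta_{(\tilde ug)^-}(o,o\tilde ug)}\,d\nu_o((\tilde ug)^-).
\end{align*}
They depend only on $z=g\Gamma$ and are $M$-equivariant. For $t\in\R$ and $v\in U$,
\begin{equation}\label{eq:scale}
\int\Phi(u)\,d\mu_z(u)=e^{\delta t}\int\Phi(D_{e^t}(u)v)\,d\mu_{a_{-t}vz}(u).
\end{equation}
If $\chi\in C_c^\infty(U)$, then $g\mapsto\mu_g(\chi)$ is smooth, because it is the $\nu_o$-integral of a smooth function on $G\times\partial\HH$. No $\mu_g$ is zero. So for each compact $C\subset X$ and each sufficiently large $r$,
\begin{equation}\label{eq:pos}
\mu_z(B_U(r))\asymp_{C,r}1\qquad(z\in C).
\end{equation}
The same smoothness and positivity hold for $\tilde\mu$.

Let $\hat\nu_o$ be the left $M$-invariant lift of $\nu_o$ to $K$ under $k\mapsto k^-$. Define $\nu$ on $Y$ by
\begin{equation}\label{eq:nu}
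d\nu(Ua_tk)=e^{-\delta t}\,dt\,d\hat\nu_o(k).
\end{equation}
The Bowen--Margulis--Sullivan measure on $G$ is
\begin{equation}\label{eq:bms1}
\tbms(F)=\int_Y\int_UF(u\Psi(y))\,d\mu_{\Psi(y)}(u)\,d\nu(y).
\end{equation}
If $F$ is supported in the open set $\tilde UMAUg$, and $dm$ is the Haar probability measure on $M$, we also have
\begin{equation}\label{eq:bms2}
\tbms(F)=\int_U\int_{MA}\int_{\tilde U}F(\tilde uma_tug)\,d\tilde\mu_{ma_tug}(\tilde u)\,e^{\delta t}\,dm\,dt\,d\mu_g(u).
\end{equation}
The measure $\bms$ on $X$ is defined by $\bms(\sum_\gamma F(\,\cdot\,\gamma))=\tbms(F)$. It is finite and $MA$-invariant, with support $\{g\Gamma:g^\pm\in\Lambda\}$. We scale $\nu_o$ so that $\bms(X)=1$.

\subsection{Thick-thin Decomposition and the Shadow Lemma}

Geometric finiteness means that each limit point is radial or bounded parabolic. By \cite{Bow}, $\Gamma$ is then finitely generated and has finitely many orbits of parabolic points $p$. Moreover, there is a $\Gamma$-invariant family of disjoint open horoballs $\mathcal H_p$, avoiding $o$, outside which the convex hull of $\Lambda$ is compact modulo $\Gamma$.

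Write $\mathcal H_p=\{b_p>0\}$, where $b_p=\beta_p(o,\cdot)+\text{const}$. There is $c_0\ge0$ such that
\begin{equation}\label{eq:depth}
\begin{aligned}
\hgt(g\Gamma)&\ge b_p(og)&&\text{for all $g$ and $p$},\\
\hgt(g\Gamma)&\le c_0+\max\{0,\textstyle\sup_pb_p(og)\}&&\text{if }g^\pm\in\Lambda.
\end{aligned}
\end{equation}
If $p\ne g^-$, write $p=(u_pg)^+$ with $u_p\in U$, and put $\Delta_p=e^{b_p(ou_pg)}$. The classical formula for the Poisson kernel in horospherical coordinates gives
\begin{equation}\label{eq:poisson}
e^{b_p(oa_{-t}ug)}\asymp\frac{\Delta_pe^t}{\max\{e^t,|uu_p\inv|\}^2},
\end{equation}
with constants depending only on $G$. Let $\delta_p$ be the critical exponent of the stabilizer of $p$ in $\Gamma$. Then $\delta_p<\delta$; see \cite{CI}.

\begin{proposition}[{\cite{SV}, \cite[Theorem 3.2]{Sch}}]\label{prop:shadow}
Let $g^\pm\in\Lambda$ and $r>0$. If $oa_{-\log r}g\in\mathcal H_p$, then
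\[
\mu_g(B_U(r))\asymp r^\delta e^{(2\delta_p-\delta)\,b_p(oa_{-\log r}g)}.
\]
If $oa_{-\log r}g$ lies in none of the horoballs, then $\mu_g(B_U(r))\asymp r^\delta$.
\end{proposition}

The references state this for visual balls and $\nu_o$. To obtain the form above when $g^-$ is radial, flow towards $g^-$ until the base point is near $o\Gamma$, and use \eqref{eq:scale}. The general case follows by continuity. Compare \cite[Proposition 5.1]{MS} and \cite[\S3]{Kha}.

Let $C\subset X$ be compact and let $z\in C$ with $z^-\in\Lambda$. By \eqref{eq:pos}, $vz\in\supp\bms$ for some $v\in U$ with $|v|\ll1$. Applying Proposition \ref{prop:shadow} at $vz$ gives the \emph{doubling property}: for each fixed $c>0$ and all large $R$, uniformly in such $z$,
\begin{equation}\label{eq:doubling}
\mu_z(B_U(cR))\asymp_c\mu_z(B_U(R)).
\end{equation}

\subsection{Metrics and Norms}

The visual metric is $d_o(\xi,\xi')=e^{-(\xi|\xi')_o}$; see \cite{Bou}. For $h\in G$ and $\tilde u\in\tilde U$ in compact sets, $d_o((\tilde uh)^-,h^-)\asymp|\tilde u|$. In particular $d_o$ is a doubling metric, and any Riemannian distance on $\partial\HH$ is $\ll d_o$. By comparison with the hyperbolic plane, the geodesics from $o$ towards $\xi$ and $\xi'$ are at distance at most $e^{|t|}d_o(\xi,\xi')$ at time $t$. (For $t<0$, apply the geodesic symmetry at $o$.)

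Let $\|\varphi\|_{(\tau)}$ be the Lipschitz norm of $\varphi$ for the metric $d_\tau$ of \eqref{eq:dtau}.

\begin{lemma}\label{lem:metric}
Let $\Omega\subset Y$ be compact. The following hold uniformly in $y\in\Omega$ and $t\ge0$.
\begin{enumerate}
\item If $F\in C_c^\infty(X)$ is $M$-invariant and $y'\in\Omega$, then
\[
|F(a_{-t}\Psi(y)\Gamma)-F(a_{-t}\Psi(y')\Gamma)|\ll_Fd_t(y,y').
\]
\item Let $h=ua_{-t}\Psi(y)$ with $|u|\le r$, and let $\eps=d(h,h')$ be small in terms of $r$ and $\Omega$. Then $h'=u'a_{-t}\Psi(y')$, where
\[
d(u,u')\ll_r\eps,\qquad d(a_{-t}\Psi(y),a_{-t}\Psi(y'))\ll_r\eps,\qquad d_t(y,y')\ll_r\eps^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\Psi(y)=a_{t_0}k$, then $oa_{-t}\Psi(y)$ is the point at time $t-t_0$ on the geodesic from $o$ towards $y^-$. So $d(oa_{-t}\Psi(y),oa_{-t}\Psi(y'))\ll d_t(y,y')$, and the same bound holds for the base points at time $t+1$. These two distances control the distance in $M\backslash G=\operatorname T^1\HH$.

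(2) Write $u\inv h'h\inv u=u_1b\tilde u$, with $u_1\in U$, $b\in MA$ and $\tilde u\in\tilde U$ all within $O(\eps)$ of $e$. Then $h'=uu_1a_{-t}b\tilde u_t\Psi(y)$, where $\tilde u_t=a_t\tilde ua_{-t}$. We have $d(\tilde u_t,e)\ll\eps$ and $|\tilde u_t|\ll e^{-t}\eps^{1/2}$.

Next write $b\tilde u_t\Psi(y)=u_2\Psi(y')$. The Iwasawa decomposition is smooth, so $d(u_2,e)\ll\eps$ and $d(\Psi(y),\Psi(y'))\ll\eps$. Since $y'^-=(\tilde u_t\Psi(y))^-$, we have $d_o(y^-,y'^-)\ll e^{-t}\eps^{1/2}$. This gives the third bound. The first holds with $u'=uu_1D_{e^{-t}}(u_2)$. The second distance equals $d(u\inv,u'^{-1}h'h\inv)$, which is $O(\eps)$.
\end{proof}

\subsection{Exponential Mixing}

\begin{theorem}[\cite{SW,LPS,Kha}]\label{thm:mix}
There is $\kappa_0>0$ such that for every compact $C\subset X$, all $L$-invariant $F_1,F_2$ supported in $C$, and all $s\ge0$,
\[
\Big|\int F_1(a_sz)F_2(z)\,d\bms-\bms(F_1)\bms(F_2)\Big|\ll_Ce^{-\kappa_0s}\|F_1\|_{C^{1/2}}\|F_2\|_{C^{1/2}}.
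\]
\end{theorem}

Case (I) is \cite[Theorem 1.1]{LPS}, the convex cocompact case being due to Sarkar and Winter \cite{SW}. Case (II) is Khalil's \cite[Theorem 1.1]{Kha}. It is stated there for $C^3$ and $C^2$ functions, and mollification gives the H\"older form with a smaller exponent. If $\Gamma$ has torsion, one lifts the functions to the cover given by a torsion-free subgroup of finite index.

\section{Equidistribution results}\label{sec:equi}

In this section $C\subset X$ is compact, $f$ is a Lipschitz function supported in $B_U(1)$, and $F$ is an $L$-invariant $\frac12$-H\"older function supported in $C$. We start with the thickening argument.

\begin{lemma}\label{lem:translate}
There is $\kappa_1>0$ such that for all $z\in C$ and $\sigma\ge0$,
\[
\Big|\int f(u)F(a_\sigma uz)\,d\mu_z(u)-\mu_z(f)\bms(F)\Big|\ll e^{-\kappa_1\sigma}\|f\|_{\Lip}\|F\|_{C^{1/2}}.
\]
\end{lemma}

\begin{proof}
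Normalize both norms to be $1$, and lift $z$ to an element $g$ of a fixed compact set. Let $0<\eta\le1$ and $n_0=\dim MA+1$. Choose $\psi\ge0$ on $MA$, supported within distance $\eta$ of $e$, with
\[
\int\psi(ma_t)e^{\delta t}\,dm\,dt=1,\qquad\|\psi\|_{\Lip}\ll\eta^{-n_0}.
\]
By \eqref{eq:pos} for $\tilde\mu$, there is a fixed $0\le\chi\in C_c^\infty(\tilde U)$ with $\tilde\mu_{bug}(\chi)\gg1$ whenever $u\in B_U(1)$, $b\in MA$ and $d(b,e)\le1$. Define
\[
\tilde\Phi(\tilde ubug)=\frac{\chi(\tilde u)}{\tilde\mu_{bug}(\chi)}\,\psi(b)f(u),\qquad\Phi(h\Gamma)=\sum_{\gamma\in\Gamma}\tilde\Phi(h\gamma),
\]
with $\tilde\Phi=0$ outside $\tilde UMAUg$. Then $\Phi$ is supported in a fixed compact set and $\|\Phi\|_{\Lip}\ll\eta^{-n_0}$. By \eqref{eq:bms2}, $\bms(\Phi)=\mu_z(f)$.

On $\supp\tilde\Phi$ we have $d(a_\sigma\tilde ubug,a_\sigma ug)\ll\eta+e^{-\sigma}$. So \eqref{eq:bms2} also gives
\[
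\int F(a_\sigma z')\Phi(z')\,d\bms(z')=\int f(u)F(a_\sigma uz)\,d\mu_z(u)+O\big((\eta+e^{-\sigma})^{1/2}\big).
\]
Averaging $\Phi$ over $L$ does not change the left side. By Theorem \ref{thm:mix}, that side is therefore $\mu_z(f)\bms(F)+O(\eta^{-n_0}e^{-\kappa_0\sigma})$. Take $\eta=e^{-\kappa_0\sigma/(2n_0)}$.
\end{proof}

For a compact interval $J$, of length $|J|$, consider the open $M$-invariant set
\[
X_J=\{z\in X:\hgt(a_{-t}z)>c_0\text{ for all }t\in J\}.
\]

\begin{lemma}\label{lem:nondiv}
There is $\alpha>0$ with the following properties.
\begin{enumerate}
\item Let $z\in C$ with $z^-\in\Lambda$, let $R\ge R_0(C)$, and suppose that $\max J\le\log\rho(z,R)$. Then
\[
\mu_z\{u\in B_U(R):uz\in X_J\}\ll e^{-\alpha|J|}\mu_z(B_U(R)).
\]
\item For every $J$, we have $\bms(X_J)\ll e^{-\alpha|J|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If there are no cusps, both sets are null. Otherwise put $\alpha=\frac12\min_p(\delta-\delta_p)$.

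(1) Write $z=g\Gamma$, $s=\log R$ and $J=[\sigma_0,\sigma_1]$. Let $\sigma$ be the midpoint of $J$. We may assume that $\eps=e^{-|J|/4}$ is small.

Let $u\in B_U(R)\cap\supp\mu_z$ with $uz\in X_J$. By \eqref{eq:depth} and connectedness, the segment $\{oa_{-t}ug:t\in J\}$ lies in a single horoball $\mathcal H_p$. Let $\mathcal P$ be the set of all $p$ that arise in this way. If $p=g^-$, then
\[
\hgt(a_{-s}z)\ge b_p(oa_{-s}g)=b_p(oa_{-\sigma_0}ug)+s-\sigma_0>s-\sigma_0,
\]
contrary to $\sigma_0\le\log\rho(z,R)$. So \eqref{eq:poisson} applies to each $p\in\mathcal P$. Put $r_p=(\Delta_pe^\sigma)^{1/2}$. Using \eqref{eq:poisson} at $t=\sigma_0$ and at $t=\sigma_1$, we find
\begin{equation}\label{eq:rp}
|uu_p\inv|\le c_1\eps r_p,\qquad e^\sigma/r_p=r_p/\Delta_p\ll\eps.
\end{equation}

By \eqref{eq:poisson} and \eqref{eq:rp}, there is a constant $0<c_2<1$ such that $oa_{-\sigma}u'g\in\mathcal H_p$ for all $u'\in B_U(c_2r_p)u_p$. Hence the balls $B_U(c_2r_p)u_p$, $p\in\mathcal P$, are disjoint.

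We claim that they lie in $B_U(cR)$ for a constant $c$. Since $\sigma\le\log\rho(z,R)$,
\[
e^{s-\sigma}\ge e^{\hgt(a_{-s}z)}\ge e^{b_p(oa_{-s}g)}\asymp\frac{r_p^2\,e^{s-\sigma}}{\max\{R,|u_p|\}^2}.
\]
Thus $r_p\ll\max\{R,|u_p|\}\le R+c_1\eps r_p$. As $\eps$ is small, $r_p\ll R$ and $|u_p|\ll R$, which proves the claim.

For $r<\Delta_p$ we have $b_p(oa_{-\log r}u_pg)=\log(\Delta_p/r)$. Proposition \ref{prop:shadow} then gives
\[
\mu_z(B_U(r)u_p)\asymp r^{2(\delta-\delta_p)}\Delta_p^{2\delta_p-\delta}.
\]
The measure in (1) is therefore at most
\[
\sum_{p\in\mathcal P}\mu_z(B_U(c_1\eps r_p)u_p)\ll\eps^{4\alpha}\sum_{p\in\mathcal P}\mu_z(B_U(c_2r_p)u_p)\le e^{-\alpha|J|}\mu_z(B_U(cR)).
\]
We conclude by \eqref{eq:doubling}.

(2) Fix $z$ lying over a closed geodesic. Then $Az$ is bounded and $\rho(z,R)\asymp R$. Fix $f$ with $\1_{B_U(1/2)}\le f\le\1_{B_U(1)}$, and let $F\in C_c^\infty(X)$ be $M$-invariant with $0\le F\le\1_{X_J}$. By \eqref{eq:scale} and Lemma \ref{lem:translate} at the points $a_{-\log R}z$,
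\[
\bms(F)=\lim_{R\to\infty}\frac1{\mu_z(f_R)}\int f_R(u)F(uz)\,d\mu_z(u).
\]
By (1) and \eqref{eq:doubling}, this is $\ll e^{-\alpha|J|}$, uniformly in $F$. Take the supremum over $F$.
\end{proof}

\begin{proposition}\label{prop:horo}
There is $\kappa_2>0$ such that for all $z\in C$ with $z^-\in\Lambda$, all $R\ge R_0(C)$ and all $j\ge0$,
\begin{multline*}
\Big|\int f_R(u)F(a_{-j}uz)\,d\mu_z(u)-\mu_z(f_R)\bms(F)\Big|\\
\ll\Big(\frac{e^j}{\rho(z,R)}\Big)^{\kappa_2}\|f\|_{\Lip}\|F\|_{C^{1/2}}\,\mu_z(B_U(R)).
\end{multline*}
\end{proposition}

\begin{proof}
Normalize both norms to be $1$, and put $F_0=F-\bms(F)$ and $\ell=\log\rho(z,R)$. The claim is trivial unless $\ell-j\ge2$, which we assume. Let $J=[(j+\ell)/2,\ell]$. Fix $\zeta\in C_c^\infty(X)$ with values in $[0,1]$, equal to $1$ on $\{\hgt\le c_0+1\}$. For $i\in J\cap\Z$, put
\[
\omega_i(u)=\zeta(a_{-i}uz)\prod_{i'\in J\cap\Z,\ i'>i}\big(1-\zeta(a_{-i'}uz)\big).
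\]
The function $1-\sum_i\omega_i(u)=\prod_i(1-\zeta(a_{-i}uz))$ vanishes unless $uz\in X_J$. By Lemma \ref{lem:nondiv}, its contribution to $\int f_R(u)F_0(a_{-j}uz)\,d\mu_z(u)$ is $O(e^{-\alpha|J|}\mu_z(B_U(R)))$.

Fix $i$, and note that $e^i\le R$. Take a fixed non-zero smooth $\chi\ge0$ supported in $B_U(1)$, and let $W_i$ be the Haar integral of $\chi\circ D_{e^{-i}}$. Then
\[
1=\frac1{W_i}\int_U\chi(D_{e^{-i}}(uv\inv))\,dv\qquad(u\in U).
\]
Insert this identity and apply \eqref{eq:scale}. The contribution of $\omega_i$ becomes
\begin{equation}\label{eq:pieces}
\frac{e^{\delta i}}{W_i}\int_U\int_Uf_{i,v}(u)F_0(a_{i-j}uz_v)\,d\mu_{z_v}(u)\,dv,
\end{equation}
where $z_v=a_{-i}vz$ and $f_{i,v}(u)=\chi(u)\,(f_R\omega_i)(D_{e^i}(u)v)$.

The factor of index $i'$ in $f_{i,v}$ has Lipschitz constant $O(e^{i-i'})$, and the factor coming from $f_R$ has Lipschitz constant at most $e^i/R$. So $\|f_{i,v}\|_{\Lip}\ll1$. If $f_{i,v}\ne0$, then $|v|\le2R$ and $z_v$ lies in the fixed compact set $B_U(1)\supp\zeta$. For such $v$, Lemma \ref{lem:translate} bounds the inner integral by $O(e^{-\kappa_1(i-j)})$. Moreover, \eqref{eq:scale} and \eqref{eq:pos} give $e^{\delta i}\ll\mu_z(B_U(re^i)v)$ for a fixed $r$. By Fubini's theorem, the absolute value of \eqref{eq:pieces} is
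\[
\ll\frac{e^{-\kappa_1(i-j)}}{W_i}\int_{B_U(2R)}\mu_z(B_U(re^i)v)\,dv\ll e^{-\kappa_1(i-j)}\mu_z(B_U((r+2)R)).
\]
Sum over $i$, using $i-j\ge|J|=(\ell-j)/2$ and \eqref{eq:doubling}. This proves the proposition with $\kappa_2=\frac12\min\{\alpha,\kappa_1\}$.
\end{proof}

\section{Duality between $G/\Gamma$ and $U\backslash G$}\label{sec:dual}

Given $g\in G$, attach to each $\gamma\in\Gamma$ the pair $(u_\gamma,y_\gamma)\in U\times Y$ defined by
\[
u_\gamma g\gamma=\Psi(y_\gamma).
\]
If $g=\Psi(x)$, then $y_\gamma=x\gamma$. We show that these pairs are distributed like $\mu_g\otimes\nu$, down to angular scale $1/\rho$ in the second variable.

\begin{proposition}\label{prop:smooth}
There is $0<\kappa_3\le1$ with the following property. Let $C\subset X$ and $\Omega\subset Y$ be compact, let $z=g\Gamma\in C$ with $z^-\in\Lambda$, and let $R\ge R_0(C,\Omega)$. For all $\tau\ge0$, all Lipschitz $f$ supported in $B_U(1)$, and all test functions $\varphi$ supported in $\Omega$,
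\begin{multline*}
\Big|\sum_{\gamma\in\Gamma}f_R(u_\gamma)\varphi(y_\gamma)-\mu_z(f_R)\nu(\varphi)\Big|\\
\ll\Big(\frac{e^\tau}{\rho(z,R)}\Big)^{\kappa_3}\|f\|_{\Lip}\|\varphi\|_{(\tau)}\,\mu_z(B_U(R)).
\end{multline*}
\end{proposition}

We first record two upper bounds.

\begin{lemma}\label{lem:trans}
For each compact $\Omega\subset Y$ there is $r>0$ such that the following hold.
\begin{enumerate}
\item Let $g\in G$ be arbitrary, and let $S\subset\Gamma$ satisfy $y_\gamma\in\Omega$ for all $\gamma\in S$. Then $\#S\ll_\Omega\mu_g\big(\bigcup_{\gamma\in S}B_U(r)u_\gamma\big)$.
\item For Borel $B\subset\Omega$, we have $\nu(B)\ll_\Omega\bms(B_U(r)\Psi(B)\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r$ so that $\mu_{\Psi(y)}(B_U(r))\gg1$ for $y\in\Omega$. The compact set $B_U(r)\Psi(\Omega)$ maps to $X$ with bounded multiplicity, so (2) follows from \eqref{eq:bms1}.

In (1), each ball has measure $\mu_g(B_U(r)u_\gamma)=\mu_{\Psi(y_\gamma)}(B_U(r))\gg1$. If $u\in B_U(r)u_\gamma$, then $ug\gamma\in B_U(r)\Psi(\Omega)$. Hence each $u$ belongs to the ball of $\gamma$ for boundedly many $\gamma$.
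\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Normalize both norms to be $1$, and put $\ell=\log\rho(z,R)$. By Lemma \ref{lem:trans} and \eqref{eq:doubling}, the left side is $O(\mu_z(B_U(R)))$. We may therefore assume that $\ell-\tau\ge2$. Let $J=[\tau,(\tau+\ell)/2]$.

\medskip
\textbf{Step 1: Decompose $\varphi$.}
Let $r$ be as in Lemma \ref{lem:trans}. Fix a $K$-invariant $\zeta\in C_c^\infty(X)$ with values in $[0,1]$, equal to $1$ wherever
\[
\hgt\le c_0+1+\max_{v\in B_U(r)}d(ov,o).
\]
Write $\zeta_j(y)=\zeta(a_{-j}\Psi(y)\Gamma)$. With indices in $J\cap\Z$, we have $\varphi=\sum_j\varphi_j+\varphi_*$, where
\[
\varphi_j=\varphi\,\zeta_j\prod_{i<j}(1-\zeta_i),\qquad\varphi_*=\varphi\prod_i(1-\zeta_i).
\]
Lemma \ref{lem:metric}(1) gives $\|\varphi_j\|_{(j)}\ll|J|$.

If $\varphi_*(y)\ne0$, then $B_U(r)\Psi(y)\Gamma\subset X_J$ by \eqref{eq:htlip}. Recall that $\Psi(y_\gamma)\Gamma=u_\gamma z$. Lemmas \ref{lem:trans} and \ref{lem:nondiv} therefore give $\nu(|\varphi_*|)\ll e^{-\alpha|J|}$ and
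\[
\sum_\gamma|f_R(u_\gamma)\varphi_*(y_\gamma)|\ll\mu_z\{u\in B_U(2R):uz\in X_J\}\ll e^{-\alpha|J|}\mu_z(B_U(R)).
\]

\medskip
\textbf{Step 2: Thicken $\varphi_j$ at scale $e^j$.}
Fix $0\le\chi\in C_c^\infty(U)$, invariant under conjugation by $M$, with $\mu_{z'}(\chi)\gg1$ for $z'\in\supp\zeta$. Say $\supp\chi\subset B_U(r')$. Each element of $G$ is uniquely of the form $ua_{-j}\Psi(y)$, so we may define
\[
\tilde F_j(ua_{-j}\Psi(y))=\frac{\chi(u)\,\varphi_j(y)}{\mu_{a_{-j}\Psi(y)}(\chi)},\qquad F_j(h\Gamma)=e^{-\delta j}\sum_{\gamma\in\Gamma}\tilde F_j(h\gamma),
\]
with $\tilde F_j=0$ where $\varphi_j(y)=0$. The function $F_j$ is $L$-invariant and is supported in the fixed compact set $B_U(r')\supp\zeta$. By \eqref{eq:nu} and \eqref{eq:bms1},
\[
\bms(F_j)=e^{-\delta j}\int_Y\varphi_j(a_jy)\,d\nu(y)=\nu(\varphi_j).
\]

Lemma \ref{lem:metric}(2) and the smoothness of $z'\mapsto\mu_{z'}(\chi)$ give $\|\tilde F_j\|_{C^{1/2}}\ll\|\varphi_j\|_{(j)}\ll|J|$. If $\tilde F_j(h\gamma)\ne0$, then $ua_jh\gamma\in\Psi(\Omega)$ for some $u\in B_U(r'e^j)$. Apply Lemma \ref{lem:trans}(1) with $a_jh$ in place of $g$. For $h\Gamma\in B_U(r')\supp\zeta$, the number of such $\gamma$ is
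\[
\ll\mu_{a_jh}\big(B_U((r+r')e^j)\big)=e^{\delta j}\mu_h(B_U(r+r'))\ll e^{\delta j},
\]
and for other $h$ there are none. Hence $\|F_j\|_{C^{1/2}}\ll|J|$.

\medskip
\textbf{Step 3: Unfold.}
Expand $F_j$ as a sum over $\Gamma$. In the term of index $\gamma$, substitute $u=D_{e^j}(v)u_\gamma$, so that $a_{-j}ug\gamma=va_{-j}\Psi(y_\gamma)$. By \eqref{eq:scale},
\[
\int f_R(u)F_j(a_{-j}uz)\,d\mu_z(u)=\sum_\gamma\varphi_j(y_\gamma)\frac{\int f_R(D_{e^j}(v)u_\gamma)\chi(v)\,d\mu_{a_{-j}\Psi(y_\gamma)}(v)}{\mu_{a_{-j}\Psi(y_\gamma)}(\chi)}.
\]
Each quotient differs from $f_R(u_\gamma)$ by $O(e^j/R)$, and both vanish unless $|u_\gamma|\le(1+r')R$. By Lemma \ref{lem:trans}(1), only $O(\mu_z(B_U(R)))$ terms matter.

For $j\in J$ we have $e^j/R\le e^{j-\ell}\le e^{-|J|}$. So Proposition \ref{prop:horo} and Step 2 give
\[
\Big|\sum_\gamma f_R(u_\gamma)\varphi_j(y_\gamma)-\mu_z(f_R)\nu(\varphi_j)\Big|\ll\big(e^{-|J|}+|J|e^{-\kappa_2|J|}\big)\mu_z(B_U(R)).
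\]
Sum over the $O(|J|)$ values of $j$ and add the bounds from Step 1. Since $|J|=(\ell-\tau)/2$, the proposition holds with $\kappa_3=\frac14\min\{1,\alpha,\kappa_2\}$.
\end{proof}

It remains to express $\|\gamma\|$ in terms of $(u_\gamma,y_\gamma)$.

\begin{lemma}\label{lem:norm}
Let $\Omega\subset Y$ be compact. The following hold uniformly in $x,y\in\Omega$.
\begin{enumerate}
\item $q_{x,y}(D_ru)=r\,q_{x,y}(u)$ and $q_{x,a_ty}=e^{-t/2}q_{x,y}$.
\item $q_{x,y}(u)\asymp|u|$, and $\log q_{x,y}(u)$ is Lipschitz in $y$, uniformly in $u\ne e$.
\item If $g=\Psi(x)$ and $y_\gamma\in\Omega$, then $\|\gamma\|^{1/(2\lambda)}=q_{x,y_\gamma}(u_\gamma)+O(1+|u_\gamma|^{1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $a_t\Pi_\pm=\Pi_\pm a_t=e^{\pm\lambda t}\Pi_\pm$.

For $\tilde u\in\tilde U$ we have $\Pi_+\tilde u=\Pi_+$ and $\tilde u\Pi_-=\Pi_-$. If $u\ne e$, the Bruhat decomposition gives $u\in\tilde Uwb\tilde U$, where $b\in MA$ and $wa_tw\inv=a_{-t}$. Hence $\Pi_+u\Pi_-=wb\Pi_-\ne0$. Part (2) follows on $\{|u|=1\}$ by compactness, and in general by homogeneity.

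By the representation theory of $\mathfrak{sl}_2$, the eigenvalues of $a_t$ have the form $e^{kt/2}$ with $k\in\Z$. So $a_{\pm t}=e^{\lambda t}(\Pi_\pm+O(e^{-t/2}))$ for $t\ge0$. If $|u|=e^t\ge1$, write $u=a_tu_0a_{-t}$ with $|u_0|=1$ to obtain
\[
u\inv=\Pi_+u\inv\Pi_-+O(|u|^{2\lambda-1/2}).
\]
Since $\gamma=\Psi(x)\inv u_\gamma\inv\Psi(y_\gamma)$, this and (2) give (3) for $|u_\gamma|\ge1$. For $|u_\gamma|<1$, all terms in (3) are bounded.
\end{proof}

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

In this section and the next, $\Omega\subset Y$ is compact, $x\in\Omega$ satisfies $x^-\in\Lambda$, and $T$ is large in terms of $\Omega$. After enlarging $\Omega$, we may assume that it is $M$-invariant. Write $g=\Psi(x)$, $z=g\Gamma$ and $\rho=\rho_x(T)$.

By Lemma \ref{lem:norm}, if $\gamma\in\Gamma_T$ and $x\gamma\in\Omega$, then $|u_\gamma|\ll R$. Lemma \ref{lem:trans} and \eqref{eq:doubling} then give
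\begin{equation}\label{eq:count}
\#\{\gamma\in\Gamma_T:x\gamma\in\Omega\}\ll\mu_z(B_U(R)).
\end{equation}
By Lemma \ref{lem:norm}(2) and \eqref{eq:doubling}, every $\varphi\ge0$ supported in $\Omega$ satisfies
\begin{equation}\label{eq:Isize}
I(\varphi,T,x)\asymp\nu(\varphi)\,\mu_z(B_U(R)).
\end{equation}
Theorem \ref{thm:rate} follows from \eqref{eq:Isize} and the case $\tau=0$ of the next statement.

\begin{theorem}\label{thm:master}
Let $\kappa=\kappa_3/(\dim Y+3)$. For all $\tau\ge0$ and all test functions $\varphi$ supported in $\Omega$,
\[
|E(\varphi,T,x)|\ll\min\big\{\|\varphi\|_\infty,\ (e^\tau/\rho)^\kappa\|\varphi\|_{(\tau)}\big\}.
\]
\end{theorem}

\begin{proof}
The first bound follows from \eqref{eq:count} and \eqref{eq:Isize}. For the second we may thus assume that $e^\tau\le\rho$. Passing to positive and negative parts and normalizing, we may also assume that $\varphi\ge0$ and $\|\varphi\|_{(\tau)}\le1$. Put $\eta=(e^\tau/\rho)^\kappa$, so that $R^{-1/2}\le\eta\le1$.

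\medskip
\textbf{Step 1: Localize.}
Take a partition of unity on $\Omega$ at scale $\eta$ and average it over $L$. This gives $O(\eta^{-\dim Y})$ $L$-invariant functions $\psi_i\ge0$ with sum $1$ on $\Omega$ and $\|\psi_i\|_{\Lip}\ll\eta\inv$. Each $\psi_i$ is supported within distance $O(\eta)$ of $Ly_i$ for some $y_i\in\Omega$.

Put $q_i=q_{x,y_i}$. Recall that $q_{x,y}$ is $L$-invariant in $y$. By Lemma \ref{lem:norm} and $\eta\ge R^{-1/2}$, there is a constant $c$ with the following two properties. First, $|\log(q_{x,y}/q_i)|\le c\eta$ for $y\in\Omega\cap\supp\psi_i$. Second, if $y_\gamma\in\Omega\cap\supp\psi_i$, then
\[
q_i(u_\gamma)\le e^{-c\eta}R\ \Longrightarrow\ \|\gamma\|\le T\ \Longrightarrow\ q_i(u_\gamma)\le e^{c\eta}R.
\]
Choose $f_i^\pm$, piecewise linear functions of $q_i$, with $\|f_i^\pm\|_{\Lip}\ll\eta\inv$ and
\[
\1_{\{q_i\le e^{-2c\eta}\}}\le f_i^-\le\1_{\{q_i\le e^{-c\eta}\}},\qquad\1_{\{q_i\le e^{c\eta}\}}\le f_i^+\le\1_{\{q_i\le e^{2c\eta}\}}.
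\]
Then $\sum_{\gamma\in\Gamma_T}(\varphi\psi_i)(x\gamma)$ lies between the two sums $\sum_{\gamma\in\Gamma}(f_i^\pm)_R(u_\gamma)(\varphi\psi_i)(y_\gamma)$. Likewise $I(\varphi\psi_i,T,x)$ lies between the two numbers $\mu_z((f_i^\pm)_R)\nu(\varphi\psi_i)$.

The $f_i^\pm$ are supported in a fixed ball $B_U(c')$ with $c'\ge1$. Apply Proposition \ref{prop:smooth} to $f_i^\pm\circ D_{c'}$ at radius $c'R$, and use $\rho(z,c'R)\ge\rho$ and \eqref{eq:doubling}. Summing over $i$ gives
\begin{equation}\label{eq:sandwich}
|E(\varphi,T,x)|\ll\eta^{-\dim Y-2}\Big(\frac{e^\tau}\rho\Big)^{\kappa_3}+\frac{\sum_i\mu_z\big((f_i^+-f_i^-)_R\big)\nu(\varphi\psi_i)}{\mu_z(B_U(R))}.
\end{equation}
The first term equals $\eta$.

\medskip
\textbf{Step 2: Integrate over $A$.}
The numerator of the second term in \eqref{eq:sandwich} is at most
\[
\int_{B_U(c'R)}\nu\big\{y\in\Omega:|\log(q_{x,y}(u)/R)|\le3c\eta\big\}\,d\mu_z(u).
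\]
Fix $u$ and write $y=Ua_tk$. By Lemma \ref{lem:norm}(1), for each $k$ the inequality confines $t$ to an interval of length $12c\eta$. By \eqref{eq:nu}, the integrand is $O(\eta)$. So the second term is $O(\eta)$ as well, by \eqref{eq:doubling}.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

\subsection{The upper bound}

Let $\|\varphi\|_\theta\le1$. We split $\varphi$ according to angular scale. After multiplying by a member of a fixed smooth partition of unity on $\partial\HH$, we may assume that $\varphi$ is supported over a fixed compact part of the domain of a smooth section $\xi\mapsto k(\xi)\in K$, with $k(\xi)^-=\xi$. Write $\varphi(b,\xi)=\varphi(Ubk(\xi))$ for $b\in MA$. By the definition of $\|\cdot\|_\theta$,
\begin{equation}\label{eq:holder}
\|\varphi(\cdot,\xi)\|_{C^1(MA)}\ll1,\qquad\|\varphi(\cdot,\xi)-\varphi(\cdot,\xi')\|_{C^1(MA)}\ll d_o(\xi,\xi')^\theta.
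\end{equation}

For each integer $j\ge j_0$, where $j_0$ is a large constant, choose a maximal $e^{-j}$-separated set $\{\xi_i\}$ in $(\partial\HH,d_o)$. Since $d_o$ is doubling, there is a partition of unity $\{\chi_i\}$ of bounded multiplicity, where $\chi_i$ is $O(e^j)$-Lipschitz and is supported within $2e^{-j}$ of $\xi_i$. Put
\[
\varphi^j(b,\xi)=\sum_i\chi_i(\xi)\,\varphi(b,\xi_i).
\]
These are test functions supported in a fixed compact subset of the coordinate patch.

By \eqref{eq:holder}, $\|\varphi^j(\cdot,\xi)-\varphi(\cdot,\xi)\|_{C^1(MA)}\ll e^{-\theta j}$. If $d_o(\xi,\xi')\le e^{-j}$, we also have
\begin{align*}
|\varphi^j(b,\xi)-\varphi^j(b,\xi')|&=\Big|\sum_i(\chi_i(\xi)-\chi_i(\xi'))(\varphi(b,\xi_i)-\varphi(b,\xi))\Big|\\
&\ll e^{-\theta j}e^jd_o(\xi,\xi').
\end{align*}
Together these bounds give $\|\varphi^{j_0}\|_{(j_0)}\ll1$ and $\|\varphi^j-\varphi^{j-1}\|_{(j)}\ll e^{-\theta j}$. Since $\varphi^j\to\varphi$ uniformly, Theorem \ref{thm:master} yields
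\[
|E(\varphi,T,x)|\ll\sum_{j\ge j_0}e^{-\theta j}\min\{1,(e^j/\rho)^\kappa\}\ll_\theta\rho^{-\theta},
\]
where the last step uses $0<\theta<\kappa$.

\subsection{The lower bound}\label{sec:lower}

Let $0<\theta\le1$. By \eqref{eq:Isize}, it suffices to find a test function $\varphi\ge0$ supported in $\Omega$ such that
\begin{equation}\label{eq:goal}
\varphi=0\text{ on }x\Gamma_T,\qquad\nu(\varphi)\gg1,\qquad\|\varphi\|_\theta\ll\rho^\theta.
\end{equation}

Fix a smooth $M$-invariant function $0\le\phi\le1$ supported in $\Omega$, with $\nu(\phi)>0$. By Lemma \ref{lem:trans}(2), \eqref{eq:htlip} and the $A$-invariance of $\bms$, we have uniformly in $\sigma\ge0$
\[
\nu\{y\in\Omega:\hgt(a_{-\sigma}\Psi(y)\Gamma)>H\}\ll\bms\{\hgt>H-O(1)\}.
\]
Fix $H$ so large that the left side is at most $\nu(\phi)/2$. Fix a smooth $K$-invariant function $\zeta$ on $X$ with $\1_{\{\hgt\le H\}}\le\zeta\le\1_{\{\hgt\le H+1\}}$, and put
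\[
\phi_\sigma(y)=\phi(y)\,\zeta(a_{-\sigma}\Psi(y)\Gamma).
\]
Then, for each integer $l\ge1$,
\begin{equation}\label{eq:phisigma}
\nu(\phi_\sigma)\ge\tfrac12\nu(\phi),\qquad\|\phi_\sigma\|_\theta\ll e^{\theta\sigma},\qquad\|\phi_\sigma\|_{C^l}\ll_le^{2l\sigma}.
\end{equation}
For the second bound, apply Lemma \ref{lem:metric}(1) to $\zeta$ and to its derivative along $A$, and use $\min\{1,d_\sigma\}\le e^{\theta\sigma}d_0^\theta$. The derivatives along $M$ vanish. The third bound holds because $\|\operatorname{Ad}(a_{-\sigma})\|\ll e^{2\sigma}$.

Put $s=\log R$ and $\ell=\log\rho$, so that $\hgt(a_{-s}z)=s-\ell$. Let $\gamma\in\Gamma_T$ with $x\gamma\in\Omega$. Then
\[
a_{-s}\Psi(x\gamma)\Gamma=D_{1/R}(u_\gamma)\,a_{-s}z,\qquad|D_{1/R}(u_\gamma)|\ll1.
\]
Applying \eqref{eq:htlip} twice, we obtain a constant $c_3$ such that
\begin{equation}\label{eq:high}
\hgt(a_{-\sigma}\Psi(x\gamma)\Gamma)\ge\sigma-\ell-c_3\qquad(\sigma\le s).
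\end{equation}
Since $\ell\ge-\hgt(z)$, we can fix a constant $c_4>H+1+c_3$ for which $\ell+c_4\ge0$ always holds.

\medskip
\textbf{Case 1: $\ell+c_4\le s$.}
Take $\sigma=\ell+c_4$. By \eqref{eq:high}, $\phi_\sigma$ vanishes on $x\Gamma_T$. By \eqref{eq:phisigma}, it satisfies \eqref{eq:goal}.

\medskip
\textbf{Case 2: $\ell+c_4>s$.}
Now $\rho\asymp R$, and $a_{-s}z$ lies in a fixed compact set. By \eqref{eq:count} and \eqref{eq:scale}, the set
\[
S=\{(x\gamma)^-:\gamma\in\Gamma_T,\ x\gamma\in\Omega\}
\]
has $O(e^{\delta s})$ elements. Let $\sigma=s+c_5$, with $c_5>0$ to be chosen, and put
\[
\varphi(y)=\phi(y)\min\{1,e^\sigma d_o(y^-,S)\}.
\]
This function vanishes on $x\Gamma_T$, and $\|\varphi\|_\theta\ll e^{\theta\sigma}$. It remains to bound $\nu(\varphi)$ from below.

Suppose that $\phi_\sigma(y)\ne0$, and let $p=oa_{-\sigma}\Psi(y)$. As $d(p,o\Gamma)\le H+1$, the measure $\nu_p$ has bounded total mass. If $d_o(\xi,y^-)\le2e^{-\sigma}$, then $\beta_\xi(o,p)=\sigma+O(1)$. So the $d_o$-ball of radius $2e^{-\sigma}$ about $y^-$ has $\nu_o$-measure $O(e^{-\delta\sigma})$. It follows that for each $\xi\in S$,
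\[
\nu\{y:\phi_\sigma(y)\ne0,\ d_o(y^-,\xi)\le e^{-\sigma}\}\ll e^{-\delta\sigma}.
\]
Outside the union of these sets, $\varphi\ge\phi_\sigma$. Hence $\nu(\varphi)\ge\frac12\nu(\phi)-O(e^{-\delta c_5})$, with an implied constant independent of $c_5$. Taking $c_5$ to be a large constant gives \eqref{eq:goal}. This proves Theorem \ref{thm:exact}.\qed

\begin{proof}[Proof of Corollary \ref{cor:dioph}]
If $x$ is Diophantine, Theorem \ref{thm:rate} gives a power saving.

Conversely, assume the stated power saving. Every smooth test function is a difference of two non-negative ones with positive integral. So by \eqref{eq:Isize}, each smooth test function $\varphi$ satisfies $E(\varphi,T,x)=O(T^{-\eta})$ for some $\eta=\eta(\varphi)>0$. Take $\Omega\ni x$ as in Theorem \ref{thm:exact}. The Fr\'echet space of smooth test functions supported in $\Omega$ is the union of the closed, convex, symmetric sets
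\[
\{\varphi:|E(\varphi,T,x)|\le kT^{-1/k}\text{ for all }T\ge T_0\},\qquad k=1,2,\dots.
\]
By Baire's theorem, one of them is a neighbourhood of $0$. Thus there are $k,l\ge1$ with $|E(\varphi,T,x)|\ll T^{-1/k}\|\varphi\|_{C^l}$ for all such $\varphi$ and all $T\ge T_0$.

If $T$ falls under Case 1 of \S\ref{sec:lower}, we apply this to $\phi_\sigma$, and \eqref{eq:phisigma} gives $1\ll T^{-1/k}\rho^{2l}$. In Case 2 we have $\rho\asymp R$. Hence $x$ is Diophantine.

Finally, suppose that $\Gamma$ has a cusp, and let $Y_\Lambda=\{x:x^-\in\Lambda\}$. For each $k$, the set
\[
\{x\in Y_\Lambda:\rho_x(T)<\log T\text{ for some }T>k\}
\]
is open in $Y_\Lambda$. It is dense, since it contains every $x$ with $x^-$ parabolic. No point in the intersection of these sets is Diophantine. As $\Lambda$ is perfect and has countably many parabolic points, the $x$ with $x^-$ parabolic form a meagre subset of $Y_\Lambda$. Removing it leaves a residual set.
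\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Identification with null vectors}

Let $G=\SO(n,1)^\circ$ be as in Proposition \ref{prop:null}, with $K=G\cap\SO(n+1)$ and
\[
a_s=\begin{pmatrix}e^s&&\\&I&\\&&e^{-s}\end{pmatrix},\qquad u_{\mathbf t}=\begin{pmatrix}1&\mathbf t&\frac12\|\mathbf t\|_2^2\\&I&\mathbf t^T\\&&1\end{pmatrix},\qquad|u_{\mathbf t}|=\|\mathbf t\|_2.
\]
Here $\lambda=1$ and $R=\sqrt T$. Since $\Pi_-m=\Pi_-$ for $m\in M$, case (II) applies to every norm.

The map $x\mapsto v=\mathbf e_{n+1}\Psi(x)$ identifies $M\backslash Y$ with $V$, and the $A$-orbits with the rays. Let $\bar\nu$ be the image of $\nu$, and put $\mu_v(r)=\mu_{\Psi(x)}(B_U(r))$.

We have $\Pi_+u_{\mathbf t}\inv\Pi_-=\frac12\|\mathbf t\|_2^2\,\mathbf e_1^T\mathbf e_{n+1}$. Also $g\inv=Qg^TQ$ for $g\in G$, so $\Psi(x)\inv\mathbf e_1^T=Qv^T$. If $y$ corresponds to $v'$, then \eqref{eq:q} becomes
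\[
q_{x,y}(u_{\mathbf t})=\|\mathbf t\|_2\,(v\star v').
\]
Thus $I(\varphi,T,x)$ is the integral in Proposition \ref{prop:null}.

\begin{remark}
For the max norm on matrices this is the main term of \cite{TW}, provided that $\bms$ is normalized and $B_U$ is read as the Euclidean ball. In \cite{TW}, $B_U$ is defined as a cube, but the corner entry of $u_{\mathbf t}$ forces the Euclidean ball.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:null}]
By Theorem \ref{thm:exact}, it suffices to show that
\begin{equation}\label{eq:rhonull}
\rho_x(T)\asymp\min\Big\{\sqrt T,\ \inf_{w\in\mathcal W}\big(\|w\|_2+T\langle v,w\rangle\big)\Big\}.
\end{equation}
If $w\in\mathcal W$ lies on the ray $p$, then $oh\mapsto-\log\|wh\inv\|_2$ differs from $b_p$ by a constant. These constants are bounded, because $\mathcal W$ consists of finitely many $\Gamma$-orbits.

Put $g=\Psi(x)$ and $s=\log R$. By \eqref{eq:pos}, $a_{-s}g\Gamma$ stays within bounded distance of $\supp\bms$. So \eqref{eq:depth} gives
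\[
\rho_x(T)\asymp\min\Big\{R,\ \inf_{w\in\mathcal W}R\,\|wg\inv a_s\|_2\Big\}.
\]
Every $w'\in V$ satisfies $w'_1\ge0$ and $\|w'\|_2=w'_1+w'_{n+1}$. For $w'=wg\inv$ we have $w'_1=\langle v,w\rangle$ and $\|w'\|_2\asymp\|w\|_2$. Hence
\[
R\,\|w'a_s\|_2=Tw'_1+w'_{n+1}=(T-1)\langle v,w\rangle+\|w'\|_2,
\]
which proves \eqref{eq:rhonull}.
\end{proof}

\subsection{Complex and quaternionic null vectors}

Let $G$ be $\operatorname{SU}(n,1)$ or $\operatorname{Sp}(n,1)$ in its standard representation, with $a_s$ diagonal as above. Let $\|\cdot\|$ be the largest absolute value of an entry. Then $M\backslash Y$ is the cone of non-zero null vectors modulo unit scalars.

Each entry of the matrix in \eqref{eq:q} is the product of an entry of $\Psi(x)\inv$, the corner entry of $u\inv$, and an entry of the last row of $\Psi(y)$. Replacing $y$ by $my$ multiplies that row by a unit scalar, so $q_{x,my}=q_{x,y}$. Thus (II) holds, and Theorems \ref{thm:rate} and \ref{thm:exact} and Corollary \ref{cor:dioph} apply to every non-elementary geometrically finite subgroup of these groups.

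\end{document}
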